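\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{nicefrac}
\usepackage{hyperref,cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SDP}{\mathrm{SDP}}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Separating Max 3-SAT and Max 4-SAT: \\ Paired Coverage Drops Below $7/8$ at Frequency Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Max SAT is the maximum coverage problem in which the sets come in pairs and one set is chosen from each pair.
When clauses have at most three literals, the best possible approximation is $\nicefrac78$ ([Karloff--Zwick '97; H{\aa}stad '01]).
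Whether $\nicefrac78$ is still achievable with four literals has been open since [Halperin--Zwick '99].
Very recently, [Brakensiek--Huang--Potechin--Zwick '26] ruled it out when clauses with five literals are allowed.

We settle the remaining case.
Max 4-SAT is Unique Games hard, and so by the recent Unique Games theorem NP-hard, to approximate within $0.8749$.
This holds even for Horn formulas in which every clause has length exactly $1$ or exactly $4$.
Consequently, unless $\mathrm{P}=\mathrm{NP}$, the ratio $\nicefrac78$ is achievable for Max $r$-SAT if and only if $r\leq 3$.

The proof constructs a Gaussian integrality gap for the basic semidefinite program.
A covariance inequality for smoothed functions reduces the analysis of all rounding schemes, in all dimensions, to an inequality in one real variable.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of Maximum Coverage consists of weighted elements, $n$ sets, and a budget $k$, and asks for $k$ sets whose union is as heavy as possible.
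Filmus, Schwartz, and Smal \cite{FSS24} showed that when $k=\nicefrac n2$, semidefinite programming beats the ratio $\nicefrac34$, which is the limit for general monotone submodular objectives.
They asked how far semidefinite programming can go for coverage.

We study this question for the best known coverage problem with $k=\nicefrac n2$.
In \emph{Paired Coverage} the sets are grouped into $\nicefrac n2$ pairs, and a solution takes one set from each pair.
This is Max SAT: pairs are variables, sets are literals, and elements are clauses.
The \emph{frequency} of an element, i.e., the number of sets containing it, is the length of the clause.
We write Max $r$-SAT for the problem with clauses of length at most $r$.
Here too the limit for monotone submodular objectives is $\nicefrac34$ \cite{AGR11,BFNS15}, and semidefinite programming does better for coverage.

The benchmark for Max SAT has long been $\nicefrac78$.
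H{\aa}stad \cite{H01} proved that it is NP-hard to beat $\nicefrac78$ on clauses of length three.
Karloff and Zwick \cite{KZ97} gave a matching algorithm for Max 3-SAT, whose analysis was completed by Zwick \cite{Z02}.
Longer clauses are easier when taken alone, since a random assignment satisfies a clause of length four with probability $\nicefrac{15}{16}$.
This suggested that $\nicefrac78$ might be achievable for all lengths at once.

Halperin and Zwick \cite{HZ01} took up the first open case, Max 4-SAT, in 1999.
They found a rounding procedure whose ratio, according to numerical evidence, is $0.8721$, and showed that the family of procedures they considered cannot reach $\nicefrac78$.
The question for arbitrary algorithms stayed open, even for formulas with clauses of lengths $1$ and $4$ only (see \cite[Section~1.1]{BHPZ21}).
Brakensiek, Huang, Potechin, and Zwick \cite{BHPZ26} recently proved that $\nicefrac78$ is not achievable for Max SAT under the Unique Games Conjecture.
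Their theorem uses clause lengths in $\{1,3,4,5\}$, so it does not apply to Max 4-SAT.

In this work we show that the ratio $\nicefrac78$ is lost as soon as clauses of length four are allowed.

\subsection{Our Results}\label{sec:results}

\paragraph{Hardness of Max 4-SAT.}
Clauses carry nonnegative weights throughout.
Recall that a clause is \emph{Horn} if at most one of its literals is positive.

\begin{theorem}\label{thrm:hardness}
It is NP-hard to approximate Max 4-SAT within $0.8749$.
This holds even for Horn formulas in which every clause has length exactly $1$ or exactly $4$.
\end{theorem}

A few remarks on \Cref{thrm:hardness}:
\begin{enumerate}[(1)]
\item We prove Unique Games hardness. The Unique Games theorem \cite{OAI26} is used only to restate this as NP-hardness.
\item The hard formulas have no clauses of length three, which are the source of H{\aa}stad's bound. Each of the two lengths is easy alone: unit clauses can be optimized exactly, and clauses of length four admit the ratio $\nicefrac{15}{16}$.
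\item If the numerical evidence of \cite{HZ01} is correct, then the constant $0.8749$ is within $0.003$ of the truth.
\end{enumerate}

\paragraph{An Integrality Gap.}
The hardness follows from an unconditional bound on the basic semidefinite program, which is defined in \Cref{sec:prelim}.

\begin{theorem}\label{thrm:gap}
There is a weighted Horn formula $\mathcal I$, all of whose clauses have length $1$ or $4$, such that $\OPT(\mathcal I)<0.8749\cdot\SDP(\mathcal I)$.
\end{theorem}

\paragraph{The Threshold for $\nicefrac78$.}
Together with the algorithm for Max 3-SAT, this determines the clause lengths up to which H{\aa}stad's bound is tight.

\begin{corollary}\label{cor:threshold}
Assume $\mathrm{P}\neq\mathrm{NP}$.
Max $r$-SAT, or equivalently Paired Coverage with frequency at most $r$, has a polynomial time $(\nicefrac78-\varepsilon)$-approximation for every $\varepsilon>0$ if and only if $r\leq3$.
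\end{corollary}

\subsection{Our Techniques}\label{sec:techniques}

The gap instance has three types of variables, $x$, $y$, and $z$, each indexed by the points of a Gaussian space.
It has six kinds of clauses.
Unit clauses push the $y$ and $z$ variables towards false.
The clauses $\bar x\vee y\vee y\vee y$ and $x\vee z\vee z\vee z$ then force an assignment to follow the SDP vectors of the $x$ variables.
The clauses $x\vee x\vee x\vee x$, whose vectors are positively correlated, penalize an assignment that follows them too closely.

We choose the correlations so that these constraints can all be analyzed by conditioning on one Gaussian vector.
Let $K$, $H$, and $L$ be the conditional probabilities that a variable of type $x$, $y$, and $z$ is false.
The violated weight is then at least the expectation of a polynomial in these quantities.

Minimizing this polynomial over all distributions does not give the bound we need.
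The obstacle is a two-valued $K$ that is usually near $0.52$ and occasionally near $0.86$.
There are two ways in which a rounding scheme could try to produce such a $K$, and we block them separately.
It could make a global random choice between the two values.
We penalize this with a sixth kind of clause, $x\vee x\vee x\vee y$, whose correlations are four times weaker.
Alternatively, it could let $K$ jump between the two values as the Gaussian vector varies.
This is impossible because $K$ is a Gaussian average of a bounded function, and so must spend time at the intermediate values.
We express this fact as a covariance inequality (\Cref{lem:stein}).
Adding the inequality to the objective gives a function whose minimum is large enough.

\subsection{Related Work}\label{sec:related-work}

The closest work is \cite{BHPZ26}, discussed above.
Our proof does not rely on it, and we do not claim a better constant for unrestricted clause lengths.
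Earlier, the same authors \cite{BHPZ21} ruled out $\nicefrac78$ for Max NAE-SAT.
We follow their strategy of playing a positively correlated long clause against clauses that demand strong rounding.
The optimal ratios for Max 2-SAT and its Horn version were determined by Brakensiek, Huang, and Zwick \cite{BHZ24}.
On the algorithmic side, Avidor, Berkovitch, and Zwick \cite{ABZ05} obtained the ratio $0.7968$ for Max SAT, and a recent preprint obtains $\nicefrac56$ \cite{FiveSixths}.

Building integrality gaps from Gaussian or spherical space goes back to Feige and Schechtman \cite{FS02}, and was done for general constraints by Raghavendra and Steurer \cite{RS09}.
\Cref{lem:discretize} is a version of this standard construction.
\Cref{lem:stein} combines two known tools: the Gaussian covariance identity \cite{HPS98} and a gradient bound of Bakry and Ledoux \cite{BL96}.
Bounds of this kind appear in the work of Nourdin and Viens \cite{NV09} on densities of Gaussian functionals.

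\subsection{Paper Organization}\label{sec:organization}

\Cref{sec:prelim} states the results that we use.
\Cref{sec:instance} describes the gap instance, and \Cref{sec:soundness} bounds its optimum.
\Cref{thrm:hardness,thrm:gap} and \Cref{cor:threshold} are proved in \Cref{sec:separating}.

\section{Preliminaries}\label{sec:prelim}

An instance $\mathcal I$ is a list of clauses $C$ with weights $w_C$, each clause being on distinct variables.
We identify true with $1$, and write $\OPT(\mathcal I)$ for the largest weight satisfied by an assignment.

The \emph{basic SDP} has a unit vector $\mathbf u_0$, a vector $\mathbf u_i$ for each variable, and a distribution $\pi_C$ on assignments $b$ to the variables of each clause $C$.
For all variables $i,j$ of $C$, possibly equal, it requires
\[
 \mathbf u_0\cdot\mathbf u_i=\Pr_{\pi_C}[b_i=1],
 \qquad
 \mathbf u_i\cdot\mathbf u_j=\Pr_{\pi_C}[b_i=b_j=1].
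\]
The objective is $\sum_C w_C\val(\pi_C)$, where $\val(\pi_C)$ is the probability that $C$ is satisfied under $\pi_C$.
We denote the optimal value by $\SDP(\mathcal I)$.
The substitution $\mathbf v_i=\mathbf u_0-2\mathbf u_i$ gives the usual $\pm1$ formulation.

Raghavendra's theorem turns a gap for this program into a reduction from Unique Games \cite{K02}.
See \cite[Section~2.1]{BHPZ21} for the formulation below, in which predicates are applied to variables without further negations.

\begin{theorem}[Raghavendra \cite{R08}]\label{thrm:raghavendra}
Let $\mathcal P$ be a finite set of Boolean predicates.
Suppose that some instance over $\mathcal P$ of total weight $1$ has SDP value at least $c$ and optimum at most $s$.
Then for every $\eta>0$ it is Unique Games hard to distinguish instances over $\mathcal P$ of total weight $1$ with optimum at least $c-\eta$ from those with optimum at most $s+\eta$.
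\end{theorem}

\begin{theorem}[Unique Games \cite{OAI26}]\label{thrm:ug}
For all $\varepsilon,\delta\in(0,\nicefrac12)$ there is an alphabet over which it is NP-hard to distinguish Unique Games instances of value at least $1-\varepsilon$ from instances of value at most $\delta$.
\end{theorem}

All Gaussian vectors below are standard Gaussians in $\R^d$.
For $r\in(-1,1)$, the noise operator is
\[ (T_rh)(g)\triangleq\E_N\big[h(rg+\sqrt{1-r^2}\,N)\big]. \]
It satisfies $T_sT_r=T_{sr}$, and $\nabla T_sF=s\,T_s\nabla F$ for Lipschitz $F$.
We use the following classical identity (see, e.g., \cite{HPS98}), which holds for Lipschitz $F,G\colon\R^d\to\R$ and a Gaussian vector $Z$:
\begin{equation}\label{eq:cov}
 \Cov(F(Z),G(Z))=\int_0^1\E\big[(T_s\nabla F)(Z)\cdot\nabla G(Z)\big]\,ds .
\end{equation}

\section{The Integrality Gap Instance}\label{sec:instance}

\subsection{From Configurations to Instances}\label{sec:discretize}

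Fix a finite set of \emph{types}, where type $t$ has a \emph{bias} $p_t\in(0,1)$.
A \emph{configuration} $C$ consists of:
\begin{enumerate}[(1)]
\item a clause with $r$ positions, where position $i$ has a type $t_i$ and a sign;
\item a weight $w_C$; and
\item a distribution $\pi_C$ on $\{0,1\}^r$ whose $i$th bit has mean $p_{t_i}$.
\end{enumerate}
Let $R^C$ be the correlation matrix of the bits under $\pi_C$.
We require $|R^C_{ij}|<1$ for $i\neq j$.

A \emph{strategy} in dimension $d$ is a measurable function $h_t\colon\R^d\to[0,1]$ for each type.
We read $h_t(g)$ as the probability that the variable of type $t$ at the point $g$ is \emph{false}.
Let $G_1,\dots,G_r$ be jointly Gaussian vectors with $\E[G_iG_j^\top]=R^C_{ij}\,\mathrm{Id}$.
The probability that the strategy violates $C$ is
\[
 \viol_C(h)\triangleq\E\Big[\prod_{i\text{ positive}}h_{t_i}(G_i)\prod_{i\text{ negated}}\big(1-h_{t_i}(G_i)\big)\Big].
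\]

\begin{lemma}\label{lem:discretize}
Suppose that a finite family of configurations satisfies $\sum_Cw_C\viol_C(h)\geq V$ for every strategy in every dimension.
Then for every $\eta>0$ there is an instance $\mathcal I$, whose clauses have the same lengths and signs as the configurations, such that
\[
 \SDP(\mathcal I)\geq(1-\eta)\sum_Cw_C\val(\pi_C) \qquad\text{and}\qquad
 \OPT(\mathcal I)\leq\sum_Cw_C-V .
\]
\end{lemma}

\begin{proof}
We choose a small $\theta>0$, then a much smaller $\delta>0$, and then a large $d$.
Partition $\R^d\setminus\{0\}$ into finitely many measurable cones $P$, each with a unit vector $\mathbf a_P$ such that $\|g/\|g\|-\mathbf a_P\|\leq\delta$ for all $g\in P$.
The instance has a variable $(t,P)$ for each type $t$ and cone $P$.

Call a tuple of cones $(P_1,\dots,P_r)$ \emph{good} for $C$ if $|\mathbf a_{P_i}\cdot\mathbf a_{P_j}-R^C_{ij}|\leq3\delta$ for all $i\neq j$.
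For small $\delta$, the cones in a good tuple are distinct.
By the law of large numbers, for large $d$ the cones containing $G_1,\dots,G_r$ form a good tuple with probability at least $1-\delta$.
For each $C$ and each good tuple, add the clause of $C$ on the variables $(t_1,P_1),\dots,(t_r,P_r)$, with weight $w_C\Pr[G_i\in P_i\ \forall i]$.

An assignment to $\mathcal I$ defines a $\{0,1\}$-valued strategy $h$ that is constant on cones.
The weight it satisfies is at most $\sum_Cw_C(1-\viol_C(h))$.
This proves the bound on $\OPT(\mathcal I)$.

For the SDP solution, take orthonormal vectors $\mathbf u_0$ and $\mathbf e_{t,P}$ that are orthogonal to $\R^d$, and set
\[
 \mathbf u_{t,P}\triangleq p_t\mathbf u_0+\sqrt{p_t(1-p_t)}\,\big(\sqrt{1-\theta}\,\mathbf a_P+\sqrt\theta\,\mathbf e_{t,P}\big).
\]
Then $\mathbf u_0\cdot\mathbf u_{t,P}=\|\mathbf u_{t,P}\|^2=p_t$.
A clause coming from a good tuple needs a distribution with means $p_{t_i}$ and correlations $(1-\theta)\,\mathbf a_{P_i}\cdot\mathbf a_{P_j}$.

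Let $\xi_i(b)\triangleq(b_i-p_{t_i})/\sqrt{p_{t_i}(1-p_{t_i})}$.
Let $\pi'$ have density
\[
 1+\sum_{i<j}s_{ij}\xi_i\xi_j,
 \qquad\text{where }
 s_{ij}\triangleq\frac{1-\theta}{\theta}\big(\mathbf a_{P_i}\cdot\mathbf a_{P_j}-R^C_{ij}\big),
\]
with respect to the product distribution with means $p_{t_i}$.
Since $|s_{ij}|\leq3\delta/\theta$, the density is nonnegative for small $\delta$.
Hence $\pi'$ is a probability distribution with means $p_{t_i}$ and correlations $s_{ij}$.
The mixture $(1-\theta)\pi_C+\theta\pi'$ therefore has the required moments, and its value is at least $(1-\theta)\val(\pi_C)$.
We conclude that $\SDP(\mathcal I)\geq(1-\delta)(1-\theta)\sum_Cw_C\val(\pi_C)$.
\end{proof}

\subsection{The Six Configurations}\label{sec:configs}

We use three types, with biases
\[ p_x=\frac5{12},\qquad p_y=\frac{23}{100},\qquad p_z=\frac7{24}. \]
The configurations are listed in \Cref{tab:configs}, where an assignment is written as the set of its true variables.
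In each row the probabilities sum to $1$, and every variable has the bias of its type.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cllll}
\hline
 & Clause & Weight & Distribution & Covariances\\
\hline
$C_1$ & $x_1\vee x_2\vee x_3\vee x_4$ & $0.362$ & each $\{x_i\}$: $\frac7{36}$; \ all four: $\frac29$ & $xx$: $\frac7{144}$\\
\hline
$C_2$ & $\bar x\vee y_1\vee y_2\vee y_3$ & $1$ & each $\{x,y_i\}$: $\frac5{36}$; \ $\{y_1,y_2,y_3\}$: $\frac{41}{450}$; & $xy$: $\frac{31}{720}$\\
 & & & $\emptyset$: $\frac{443}{900}$ & $yy$: $\frac{3439}{90000}$\\
\hline
$C_3$ & $x\vee z_1\vee z_2\vee z_3$ & $0.128$ & $\{x\}$: $\frac{23}{72}$; \ each $\{z_i\}$: $\frac7{36}$; & $xz$: $-\frac7{288}$\\
 & & & all four: $\frac7{72}$ & $zz$: $\frac7{576}$\\
\hline
$C_4$ & $x_1\vee x_2\vee x_3\vee y$ & $0.035$ & each $\{x_i\}$: $\frac{3298}{14400}$; \ $\{y\}$: $\frac{1777}{14400}$; & $xx$: $\frac14\cdot\frac7{144}$\\
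 & & & each $\{x_i,x_j\}$: $\frac{27}{14400}$; & $xy$: $\frac14\cdot\frac{31}{720}$\\
 & & & $\{x_1,x_2,x_3\}$: $\frac{1113}{14400}$; \ all four: $\frac{1535}{14400}$ & \\
\hline
$C_5$ & $\bar y$ & $0.585$ & $\{y\}$: $\frac{23}{100}$; \ $\emptyset$: $\frac{77}{100}$ & \\
\hline
$C_6$ & $\bar z$ & $0.08$ & $\{z\}$: $\frac7{24}$; \ $\emptyset$: $\frac{17}{24}$ & \\
\hline
\end{tabular}
\caption{The six configurations. The last column gives the covariance of two distinct positions of the indicated types.}
\label{tab:configs}
\end{table}

The distributions of $C_1,\dots,C_4$ are supported on satisfying assignments.
Therefore
\begin{equation}\label{eq:sdp-value}
 \sum_Cw_C=2.19,
 \qquad
 \sum_Cw_C\val(\pi_C)=1.525+0.585\cdot\frac{77}{100}+0.08\cdot\frac{17}{24}>2.032116 .
\end{equation}

The variances of the three types are $\frac{35}{144}$, $\frac{1771}{10000}$, and $\frac{119}{576}$.
Define
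\[
 \alpha\triangleq\frac1{\sqrt5},\qquad
 \beta\triangleq\sqrt{\frac{24025}{111573}},\qquad
 \gamma\triangleq-\frac1{\sqrt{17}} .
\]
Normalizing the covariances in \Cref{tab:configs} gives the following correlations:
\begin{enumerate}[(1)]
\item In $C_1$, the $xx$ correlation is $\alpha^2$.
\item In $C_2$, the $xy$ correlation is $\alpha\beta$. The $yy$ correlation is $\frac{3439}{15939}$, which exceeds $\beta^2$ since $\frac{3439}{15939}>0.2157>0.2154>\beta^2$.
\item In $C_3$, the $xz$ correlation is $\alpha\gamma$ and the $zz$ correlation is $\gamma^2$.
\item In $C_4$, the $xx$ correlation is $\alpha^2/4$ and the $xy$ correlation is $\alpha\beta/4$.
\end{enumerate}

\section{Bounding the Integral Optimum}\label{sec:soundness}

The goal of this section is the following bound.

\begin{theorem}\label{thrm:soundness}
For the configurations of \Cref{tab:configs}, every strategy $h$ in every dimension satisfies $\sum_Cw_C\viol_C(h)\geq0.41211$.
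\end{theorem}

\subsection{Conditioning on a Common Gaussian}\label{sec:conditioning}

Fix a strategy.
Let $Z_0,Z_1$ be independent Gaussian vectors, and let $Z\triangleq\frac12Z_0+\frac{\sqrt3}2Z_1$.
Define four random variables with values in $[0,1]$:
\[
 K\triangleq(T_\alpha h_x)(Z),\qquad
 H\triangleq(T_\beta h_y)(Z),\qquad
 L\triangleq(T_\gamma h_z)(Z),\qquad
 M\triangleq\E[K\mid Z_0].
\]
Define also the polynomial
\[
 Q(K,M,H,L)\triangleq0.362K^4+(1-K)H^3+0.128KL^3+0.035M^3H+0.585(1-H)+0.08(1-L).
\]

\begin{lemma}\label{lem:polynomial}
$\sum_Cw_C\viol_C(h)\geq\E[Q(K,M,H,L)]$.
\end{lemma}

\begin{proof}
Below, every position uses its own independent Gaussian vector $N$.

For $C_1$ and $C_3$, realize each $x$ position as $\alpha Z+\sqrt{1-\alpha^2}N$ and each $z$ position as $\gamma Z+\sqrt{1-\gamma^2}N$.
The correlations are as required, and the positions are independent given $Z$.
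Hence $\viol_{C_1}=\E[K^4]$ and $\viol_{C_3}=\E[KL^3]$.

For $C_2$, choose $\beta'$ such that $\beta^2+\beta'^2$ is the $yy$ correlation, and let $Z'$ be one more independent Gaussian vector.
Realize the $x$ position as before, and each $y$ position as $\beta Z+\beta'Z'+\sqrt{1-\beta^2-\beta'^2}N$.
Let $\tilde H$ be the expectation of $h_y$ at such a position, given $Z$ and $Z'$.
Then $\E[\tilde H\mid Z]=H$, so Jensen's inequality gives
\[ \viol_{C_2}=\E[(1-K)\tilde H^3]\geq\E[(1-K)H^3]. \]

For $C_4$, realize each $x$ position as $\frac\alpha2Z_0+\sqrt{1-\alpha^2/4}\,N$ and the $y$ position as $\frac\beta2Z_0+\sqrt{1-\beta^2/4}\,N$.
By the semigroup property, $(T_{\alpha/2}h_x)(Z_0)=M$ and $(T_{\beta/2}h_y)(Z_0)=\E[H\mid Z_0]$.
Thus
\[ \viol_{C_4}=\E\big[M^3\,\E[H\mid Z_0]\big]=\E[M^3H]. \]

Finally, $\viol_{C_5}=\E[1-H]$ and $\viol_{C_6}=\E[1-L]$.
\end{proof}

\subsection{A Covariance Inequality}\label{sec:stein}

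So far we have not used the fact that $K$ is smooth.
The next lemma captures what we need.
Let
\[ \tau(u)\triangleq0.0282-0.088\,(u-\nicefrac12)^2 . \]

\begin{lemma}\label{lem:stein}
Let $\chi\colon[0,1]\to\R$ be continuous, piecewise linear, and nondecreasing. Then
\[ \E\big[(K-M)\chi(K)\big]\leq\E\big[\tau(K)\chi'(K)\big], \]
where at a breakpoint $\chi'$ may be either one-sided derivative.
\end{lemma}

\begin{proof}
We first recall the gradient bound of \cite{BL96}.
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $I(u)\triangleq\varphi(\Phi^{-1}(u))$, with $I(0)=I(1)=0$.
For measurable $h\colon\R^d\to[0,1]$, $r\in(0,1)$, and a unit vector $\mathbf e$,
\[
 \mathbf e\cdot\nabla T_rh(g)=\frac r{\sqrt{1-r^2}}\,\E\big[h(rg+\sqrt{1-r^2}N)\,(\mathbf e\cdot N)\big].
\]
Among $[0,1]$-valued functions of $N$ with mean $u$, the inner product with $\mathbf e\cdot N$ is largest for the indicator of a halfspace, where it equals $I(u)$.
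Hence
\begin{equation}\label{eq:gradient}
 \|\nabla T_rh\|\leq\frac r{\sqrt{1-r^2}}\,I(T_rh).
\end{equation}
Moreover, $I(\nicefrac12)=1/\sqrt{2\pi}$, $I'(\nicefrac12)=0$, and $I''=-1/I\leq-\sqrt{2\pi}$, so
\begin{equation}\label{eq:profile}
 I(u)\leq\frac{1-\pi(u-\nicefrac12)^2}{\sqrt{2\pi}} .
\end{equation}

Now condition on $Z_0$.
We have
\[ K=\E_N\Big[h_x\Big(\sqrt{\tfrac1{20}}\,Z_0+\sqrt{\tfrac3{20}}\,Z_1+\sqrt{\tfrac{16}{20}}\,N\Big)\Big]. \]
In other words, $K=F(Z_1)$ for $F\triangleq T_rh$, where $r\triangleq\sqrt{3/19}$ and $h(g)\triangleq h_x(\sqrt{1/20}\,Z_0+\sqrt{19/20}\,g)$.
The mean of $F$ is $M$.
For $s\in(0,1]$, \eqref{eq:gradient} and \eqref{eq:profile} give
\[
 \|T_s\nabla F\|=\frac1s\|\nabla T_{sr}h\|\leq\frac r{\sqrt{2\pi}\,\sqrt{1-s^2r^2}} .
\]
The integral of this bound over $s$ is $\arcsin(r)/\sqrt{2\pi}$.

The function $\chi\circ F$ is Lipschitz, and its gradient is $\chi'(F)\nabla F$ almost everywhere.
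The value of $\chi'$ at breakpoints is immaterial, since $\nabla F=0$ almost everywhere on each level set of $F$.
Apply \eqref{eq:cov} to $F$ and $\chi\circ F$, and use $\chi'\geq0$ together with \eqref{eq:gradient} and \eqref{eq:profile}:
\[
 \E\big[(K-M)\chi(K)\mid Z_0\big]
 \leq\frac{r\arcsin r}{2\pi\sqrt{1-r^2}}\;
 \E\big[\big(1-\pi(K-\nicefrac12)^2\big)\chi'(K)\mid Z_0\big].
\]
The constant equals $\frac{\sqrt3}{8\pi}\arctan\frac{\sqrt3}4=0.02816\ldots$.
It is less than $0.0282$, and $\pi$ times it is more than $0.088$.
Taking the expectation over $Z_0$ completes the proof.
\end{proof}

\subsection{A Pointwise Inequality}\label{sec:pointwise}

We apply \Cref{lem:stein} to the continuous piecewise linear function $\chi$ with the following breakpoints:
\[
\begin{array}{c|ccccccccc}
 u & 0 & 0.3 & 0.6 & 0.65 & 0.7 & 0.75 & 0.8 & 0.82 & 1\\
 \hline
 \chi(u) & 0 & 0.021 & 0.021 & 0.023 & 0.028 & 0.038 & 0.052 & 0.054 & 0.054
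\end{array}
\]
In the next lemma, $K,M,H,L$ are unrelated real numbers.

\begin{lemma}\label{lem:pointwise}
For all $K,M,H,L\in[0,1]$, and for either one-sided derivative $\chi'$,
\[ \Psi\triangleq Q(K,M,H,L)+(K-M)\chi(K)-\tau(K)\chi'(K)\geq0.41211 . \]
\end{lemma}

\begin{proof}
Let $c_0\triangleq2/(3\sqrt3)$.
For $a>0$ and $s\geq0$, elementary calculus gives
\begin{equation}\label{eq:cubic}
 \min_{t\geq0}\,(at^3-st)=-\frac{c_0\,s^{3/2}}{\sqrt a},
 \quad\text{attained at }t=\sqrt{\frac s{3a}} .
\end{equation}
If $0\leq3a\leq s$, then the minimum over $t\in[0,1]$ is $a-s$.

We first eliminate $L$.
Let
\[
 S(K)\triangleq\min_{L\in[0,1]}\big(0.128KL^3-0.08L\big)=
 \begin{cases}
 0.128K-0.08 & \text{if }K\leq\nicefrac5{24},\\
 -c_0\sqrt{0.004/K} & \text{if }K\geq\nicefrac5{24}.
 \end{cases}
\]
The function $S$ is concave, being a minimum of affine functions.
Collecting terms,
\begin{multline}\label{eq:psi}
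 \Psi\geq0.665+0.362K^4+S(K)+K\chi(K)-\tau(K)\chi'(K)\\
 +\big[(1-K)H^3-(0.585-0.035M^3)H\big]-M\chi(K).
\end{multline}
We consider two cases, according to the piece of $\chi$ that is used.

\paragraph{Case 1: $K\in[0.82,1]$, with $\chi=0.054$ and $\chi'=0$.}
Here $3(1-K)\leq0.55\leq0.585-0.035M^3$.
The bracket in \eqref{eq:psi} is therefore at least $0.415-K+0.035M^3$.
By \eqref{eq:cubic}, $0.035M^3-0.054M\geq-0.02582$.
We also have $S(K)\geq0.0141K-0.03845$, since this holds at both endpoints and $S$ is concave.
Altogether,
\[ \Psi\geq1.01573-0.9319K+0.362K^4 . \]
The right-hand side is minimized at $K^*=(0.9319/1.448)^{1/3}<0.8634$.
Its value there is $1.01573-\frac34\cdot0.9319K^*>0.4122$.

\paragraph{Case 2: $K\in[0,0.82]$.}
We have $c_0\,0.585^{3/2}<0.17222$ and $c_0\,0.55^{3/2}<0.157$.
Since $s^{3/2}$ is convex,
\[ c_0\,(0.585-0.035M^3)^{3/2}\leq0.157+0.01522\,(1-M^3). \]
Applying \eqref{eq:cubic} to the bracket in \eqref{eq:psi}, we get $\Psi\geq g(K)-\tau(K)\chi'(K)$, where
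\begin{multline}\label{eq:g}
 g(K)\triangleq0.665+0.362K^4+S(K)+K\chi(K)-\frac{0.157}{\sqrt{1-K}}\\
 +\min_{M\in[0,1]}\Big(-\frac{0.01522\,(1-M^3)}{\sqrt{1-K}}-M\chi(K)\Big).
\end{multline}
Using \eqref{eq:cubic} once more, together with $c_0/\sqrt{0.01522}<3.12$, shows that $g(K)$ is at least
\begin{equation}\label{eq:ghat}
 \hat g(K)\triangleq0.665+0.362K^4+S(K)+K\chi(K)-\frac{0.17222}{\sqrt{1-K}}-3.12\,\chi(K)^{3/2}(1-K)^{1/4}.
\end{equation}

It remains to pass from finitely many values of $\hat g$ to the whole range.
Let $[a,b]\subseteq[0,0.82]$ be an interval on which $\chi$ has constant slope $\sigma$, and let $f\triangleq g-\sigma\tau$.
On this interval, both $S$ and the minimum in \eqref{eq:g} are concave, the latter because it is a minimum of concave functions of $K$.
The remaining terms of $f$ have total second derivative
\[ 4.344K^2+2\sigma+0.176\sigma-0.11775\,(1-K)^{-5/2}, \]
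which is at most
\[ \Gamma\triangleq4.344\,b^2+2.176\,\sigma-0.11775\,(1-a)^{-5/2}. \]
Thus $f(K)-\Gamma K^2/2$ is concave on $[a,b]$.

Suppose that $f_a\leq f(a)$, $f_b\leq f(b)$, and $D\geq\max\{\Gamma,0\}\,(b-a)^2/2$.
Then for all $t\in[0,1]$,
\[ f(a+t(b-a))\geq(1-t)f_a+tf_b-D\,t(1-t). \]
Minimizing over $t$, we obtain that on $[a,b]$,
\begin{equation}\label{eq:interpolate}
 f\geq
 \begin{cases}
 \min\{f_a,f_b\} & \text{if }|f_a-f_b|\geq D,\\[2pt]
 \min\{f_a,f_b\}-\dfrac{(D-|f_a-f_b|)^2}{4D} & \text{otherwise.}
 \end{cases}
\end{equation}

\Cref{tab:certificate} applies \eqref{eq:interpolate} to thirteen intervals that cover $[0,0.82]$, with $f_a\leq\hat g(a)-\sigma\tau(a)$ and $f_b\leq\hat g(b)-\sigma\tau(b)$.
Each entry is obtained by substitution into \eqref{eq:ghat} and the formulas above.
The smallest resulting bound is $0.412118$, which completes the proof.
\end{proof}

\begin{table}[ht]
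\centering
\begin{tabular}{llllrrrrr}
\hline
$a$ & $b$ & $\sigma$ & $\chi(b)$ & $\hat g(b)$ & $f_a$ & $f_b$ & $D$ & Bound \eqref{eq:interpolate}\\
\hline
$0$     & $0.2$   & $0.07$ & $0.014$ & $4543$ & $346$  & $3123$ & $4167$ & $230$\\
$0.2$   & $0.3$   & $0.07$ & $0.021$ & $3260$ & $3123$ & $1532$ & $1688$ & $1530$\\
$0.3$   & $0.4$   & $0$    & $0.021$ & $1485$ & $3260$ & $1485$ & $2040$ & $1476$\\
$0.4$   & $0.45$  & $0$    & $0.021$ & $607$  & $1485$ & $607$  & $572$  & $607$\\
$0.45$  & $0.5$   & $0$    & $0.021$ & $158$  & $607$  & $158$  & $702$  & $135$\\
$0.5$   & $0.525$ & $0$    & $0.021$ & $163$  & $158$  & $163$  & $167$  & $118$\\
$0.525$ & $0.55$  & $0$    & $0.021$ & $343$  & $163$  & $343$  & $175$  & $163$\\
$0.55$  & $0.6$   & $0$    & $0.021$ & $1233$ & $343$  & $1233$ & $872$  & $343$\\
$0.6$   & $0.65$  & $0.04$ & $0.023$ & $2899$ & $140$  & $1850$ & $949$  & $140$\\
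$0.65$  & $0.7$   & $0.1$  & $0.028$ & $5172$ & $277$  & $2704$ & $902$  & $277$\\
$0.7$   & $0.75$  & $0.2$  & $0.038$ & $7147$ & $236$  & $2607$ & $613$  & $236$\\
$0.75$  & $0.8$   & $0.28$ & $0.052$ & $5822$ & $791$  & $143$  & $0$    & $143$\\
$0.8$   & $0.82$  & $0.1$  & $0.054$ & $2637$ & $3794$ & $718$  & $0$    & $718$\\
\hline
\end{tabular}
\caption{The computation for Case 2. In the columns $\hat g(b)$, $f_a$, $f_b$, and Bound, an entry $m$ stands for the lower bound $0.412+m\cdot10^{-6}$. In the column $D$, it stands for $m\cdot10^{-6}$, rounded up. The one remaining value is $\hat g(0)=0.41278$.}
\label{tab:certificate}
\end{table}

We are now ready to prove \Cref{thrm:soundness}.

\begin{proof}[Proof of \Cref{thrm:soundness}]
Applying \Cref{lem:polynomial}, \Cref{lem:stein}, and \Cref{lem:pointwise} in this order,
\[
 \sum_Cw_C\viol_C(h)\geq\E[Q]\geq\E\big[Q+(K-M)\chi(K)-\tau(K)\chi'(K)\big]\geq0.41211. \qedhere
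\]
\end{proof}

\section{Separating Max 3-SAT and Max 4-SAT}\label{sec:separating}

\begin{proof}[Proof of \Cref{thrm:gap}]
Apply \Cref{lem:discretize} to the configurations of \Cref{tab:configs}, with $V=0.41211$ as provided by \Cref{thrm:soundness}.
By \eqref{eq:sdp-value}, for small enough $\eta$ the resulting instance satisfies
\[
 \SDP(\mathcal I)\geq2.032116
 \qquad\text{and}\qquad
 \OPT(\mathcal I)\leq2.19-0.41211=1.77789 .
\]
Since $0.8749\cdot2.032116>1.777898$, we have $\OPT(\mathcal I)<0.8749\cdot\SDP(\mathcal I)$.
The inequality is strict, so the weights may be taken to be rational.

Every clause of $\mathcal I$ has length $1$ or $4$ and contains at most one negated variable.
Complementing all variables changes neither $\OPT$ nor $\SDP$, and turns $\mathcal I$ into a Horn formula.
\end{proof}

\begin{proof}[Proof of \Cref{thrm:hardness}]
Normalize the instance of \Cref{thrm:gap} to have total weight $1$, and let $c$ and $s$ be its SDP value and its optimum.
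It is an instance over the three Horn predicates
\[ b_1,\qquad \bar b_1\vee\bar b_2\vee\bar b_3\vee\bar b_4,\qquad b_1\vee\bar b_2\vee\bar b_3\vee\bar b_4 . \]
Choose $\eta>0$ such that $s+\eta<0.8749\,(c-\eta)$.
A $0.8749$-approximation for these predicates distinguishes optimum at least $c-\eta$ from optimum at most $s+\eta$.
This task is Unique Games hard by \Cref{thrm:raghavendra}, and therefore NP-hard by \Cref{thrm:ug}.
\end{proof}

\begin{proof}[Proof of \Cref{cor:threshold}]
For $r\leq3$, use the algorithm of \cite{KZ97,Z02}, derandomized as in \cite{MR99}.
For $r\geq4$, apply \Cref{thrm:hardness} with $\varepsilon=10^{-4}$.
\end{proof}

\section{Open Questions}\label{sec:open-questions}

\paragraph{What is the optimal approximation ratio for Max 4-SAT?}
It is at most $0.8749$ by \Cref{thrm:hardness}, and at least $0.8721$ according to the numerical evidence of \cite{HZ01}.
We do not expect our constant to be tight.
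The analysis uses the smoothness of $K$, but treats $H$ and $L$ as arbitrary random variables.

\paragraph{Is $\nicefrac78$ achievable on satisfiable formulas?}
H{\aa}stad's bound holds for satisfiable instances.
Our construction depends on unit clauses that the SDP satisfies only partially, and so says nothing about this case.

\paragraph{What happens without the pairs?}
Our results concern the paired constraint.
The question of \cite{FSS24}, to find the optimal ratio for Maximum Coverage under the cardinality constraint $k=cn$, is not resolved here.

\end{document}
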